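\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Completeness of the Bethe Ansatz for the Anisotropic\\[3mm]
$t-J$ Model with Staggered Anisotropy Parameter}

\vspace{24pt}
{\bf Abstract}
\end{center}

The staggered anisotropic $t-J$ ladder is considered together with its $U_q(gl(m|n))$ generalisations with any number of legs. When $q$ is not a root of unity, a system of Wronskian equations is obtained whose solutions give all eigenvalues of the periodic transfer matrix, and no others, with the correct multiplicities. In a sector with fixed particle numbers each eigenvalue of the row transfer matrix has exactly one eigenstate. For real $q$ and unimodular staggering these states form a basis. For the $t-J$ model the spectrum is also found at roots of unity and for every diagonal twist, up to one explicit polynomial which may be spurious.

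\section{Introduction}

Ladders of strongly correlated electrons are intermediate between chains and planes (see \cite{Rice} for a review), and the integrable ones allow an exact study of the coupling between the legs. In the articles \cite{APSS,AASSS} such ladders were obtained by alternating two $R$-matrices along the chain and time directions. In the article \cite{S} T.~Sedrakyan constructed in this way the anisotropic $t-J$ model with staggered sign of the anisotropy parameter and applied to it the nested Algebraic Bethe Ansatz (ABA). The construction was extended to $gl(N)$ in \cite{ASSS} and to $XXZ$ ladders with many legs in \cite{ASS}. The nested ABA for general closed $U_q(gl(m|n))$ chains was given in \cite{BR}.

The ABA attaches to a nonsingular solution of the Bethe equations a vector which is an eigenstate or zero. It does not show that all eigenstates are obtained, and it does not say which singular solutions must be kept.

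For rational chains this problem was solved by means of Wronskian equations, in \cite{MTV} for $gl(N)$ and in \cite{CLV} for $gl(m|n)$. Less is known for anisotropic chains. Wronskian formulas for $U_q(gl(m|n))$ with generic twist were found in \cite{Ts}. The periodic $XXZ$ chain was analysed in \cite{PrS,GJ}, and $Q$-systems for the $XYZ$ chain appeared recently in \cite{XYZ}. For $U_q(gl(N))$ a $Q$-system was proposed and tested numerically in \cite{Nep}. Separation of variables gives, for generic inhomogeneities, the spectrum of twisted $U_q(gl(N))$ chains \cite{MN} and of the rational $gl(1|2)$ chain with special twists \cite{MNV}.

These results do not cover the model of \cite{S}. It is graded and trigonometric, its inhomogeneities take only two values, and its twist is resonant. For example, with equal numbers of up and down spins the usual twisted Wronskian equation has no solution. At roots of unity there is the further difficulty that the Bethe equations are incomplete already for the $XXZ$ chain \cite{FM}.

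In this article we prove completeness for the model of \cite{S} and for its $U_q(gl(m|n))$ versions with any period of staggering, for every $q$ which is not a root of unity (Theorem 1). The new ingredient is a Wronskian system in which the diagonal twist is replaced by an unknown triangular polynomial matrix. From \cite{MTV,CLV} we take the idea of regarding the space of states as a module over symmetric functions of the inhomogeneities. For the $t-J$ model we then remove all restrictions on $q^2\neq1$ and on the diagonal twist (Theorem 2). In this wider range we do not compute multiplicities, and one explicit candidate eigenvalue is left undecided.

In Section 2 we reduce the staggered transfer matrix to a product of Perk--Schultz ones. In Section 3 we introduce the Wronskian equations. In Section 4 we connect them with the ABA and prove Theorem 1. In Section 5 we prove Theorem 2.

\section{The $R$-matrix, its staggering and the transfer matrix of the Model}

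Let $V=\CC^{m+n}$, where the colours $a\le m$ have one parity and the colours $a>m$ the other. Put $\eta=1$ if the first group is bosonic and $\eta=-1$ if it is fermionic. Let $\ep_a=1$ for $a\le m$ and $\ep_a=-1$ for $a>m$, and write
\[
p=q^2\ne0,1,\quad \lambda=q-q^{-1},\quad q_a=q^{\ep_a},\quad p_a=q_a^2,\quad f^\pm(x)=f(p^{\pm1}x).
\]
The Perk--Schultz $R$-matrix \cite{PS} on the graded product $V\otimes V$ is
\begin{equation}\label{R}
R(x)=\sum_a(q_a^{-1}-q_ax)E_{aa}\otimes E_{aa}+(1-x)\sum_{a\ne b}E_{aa}\otimes E_{bb}-\eta\lambda\,(xP_++P_-).
\end{equation}
Here $P_\pm$ are the two parts of the graded permutation $P$ which are strictly triangular in the first factor, taken in either order. For an invertible twist $K=\diag(k_a)$ the transfer matrices
\begin{equation}\label{T}
T(x)=\eta\,\mathrm{str}_0\,K_0R_{0N}(x/z_N)\cdots R_{01}(x/z_1)
\end{equation}
commute. We restrict them to the sector $\cH$ with $N_a$ sites of colour $a$, of dimension $D=N!/\prod_aN_a!$. By an eigenvalue we mean the polynomial $t(x)$ belonging to a common eigenvector. Put
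\[
\phi(x)=\prod_{j=1}^N(1-x/z_j),\qquad \ka_a=k_aq_a^{-N_a}.
\]
We always assume that $\phi$ is \emph{regular}: $\phi(0)=1$, $\deg\phi=N$ and $z_i\ne pz_j$ for all $i,j$. Equal inhomogeneities are allowed. Since $R$ is triangular at $x=0$ and $x=\infty$, every eigenvalue satisfies
\begin{equation}\label{as}
t(0)=\sum_a\ep_a\ka_a,\qquad \lim_{x\to\infty}\frac{t(x)}{\phi(x)}=\sum_a\ep_a\ka_ap_a^{N_a}.
\end{equation}

The operator $\check R(x)=\eta PR(x)/(q^{-1}-qx)$ satisfies the braid form of the Yang--Baxter equation, and also $\check R(1)=1$ and $\check R(x)\check R(1/x)=1$. It intertwines transfer matrices which differ by an exchange of two neighbouring inhomogeneities.

Suppose that $q$ is real and $|z_j|=|k_a|=1$. Then $\check R(x)^\dagger=\check R(\bar x)$, so $\check R(z_i/z_j)$ is unitary. Because $R(1)=-\eta\lambda P$, the operator $T(z_j)$ is a product of $K_j$ and $R$-matrices, and is a multiple of a unitary operator. For distinct $z_j$, interpolation at $0,z_1,\dots,z_N$ writes $T(x)$ as a linear combination of commuting normal operators. Hence \emph{$T(x)$ is normal}, and by continuity this holds for coinciding $z_j$ as well.

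Let us now introduce the staggering. For an invertible diagonal matrix $g$ put $R^g_{0j}=g_0R_{0j}g_j^{-1}$. This multiplies the term $E_{aa}\otimes E_{bb}$ of (\ref{R}) by the ratio of the $a$-th and $b$-th entries of $g$ and leaves $P_\pm$ unchanged. It is a special case of the twist of \cite{Res}.

Consider a periodic row with the matrix $R^{g^{(j)}}_{0j}(x/z_j)$ at site $j$, and put $G^{(j)}=g^{(1)}\cdots g^{(j)}$. Since $R$ commutes with $G\otimes G$ for diagonal $G$,
\[
R^{g^{(j)}}_{0j}\,G^{(j-1)}_0=G^{(j)}_0\,G^{(j-1)}_j\,R_{0j}\,\bigl(G^{(j)}_j\bigr)^{-1}.
\]
Therefore the transfer matrix of this row is $XT(x)Y^{-1}$, with
\[
K=G^{(N)},\qquad X=\bigotimes_jG^{(j-1)},\qquad Y=\bigotimes_jG^{(j)}.
\]
In the next row the pattern is shifted cyclically, $g^{(j)}\to g^{(j-1)}$. This row has the same $K$, and its matrix $Y$ equals $(g^{(N)})^{\otimes N}X$. Thus the diagonal factors between the rows cancel, up to a scalar on $\cH$. If the pattern has period $M$, a divisor of $N$, the product of $M$ rows is
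\begin{equation}\label{tau}
\tau=\bigl((G^{(M)})^{\otimes N}\bigr)^{-1}\,Y\,T(x_M)\cdots T(x_1)\,Y^{-1}.
\end{equation}

The ladders of \cite{ASS} correspond to $g^{(j)}=\diag(e^{2\pi ij/M},1)$. For the model of \cite{S} we have $m=2$, $n=1$, $\eta=-1$, $M=2$, and the colour $3$ is the hole. Its $L$-operator is $-z^{-1}R(z^2)$ with $z=e^{iu}$. Its operation $\iota_1$ changes the sign of the diagonal electron--hole weights, so $g$ alternates between $1$ and $\diag(-1,-1,1)$. The $z_j$ alternate between $1$ and $h^2$, and
\begin{equation}\label{k}
k_1=k_2=(-1)^{N/2},\qquad k_3=1.
\end{equation}
Regularity of $\phi$ means $h^2\ne q^{\pm2}$, which is the condition for the Hamiltonian of \cite{S} to be defined. By (\ref{tau}), the eigenvalues of $\tau(u)$ and of the Hamiltonian $-\partial_u\ln\tau|_{u=0}$ are
\begin{equation}\label{nu}
(-1)^{N_1+N_2}\,t(e^{2iu})\,t(h^2e^{-2iu})\qquad\text{and}\qquad
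-2i\left[\frac{t'(1)}{t(1)}-h^2\frac{t'(h^2)}{t(h^2)}\right].
\end{equation}
It remains to find all polynomials $t(x)$.

\section{The Wronskian equations and their properties}

An empty colour ($N_a=0$) only adds $\ep_a\ka_a\phi$ to $T$. We may therefore add such colours and change their twists. Exchanging the two groups, with $q\to q^{-1}$, only changes the sign of $T$. So we can assume that $r=m-n\ge1$.

Put $N'_b=N_{m+b}$ and $\ka'_b=\ka_{m+b}^{-1}$. In this Section, which does not use the $R$-matrix, we number the colours so that $N_1\le\dots\le N_m$ and $N'_1\le\dots\le N'_n$. We call the twist \emph{admissible} if all $\ka_a\ka'_b\ne1$ and, for $1\le d\le N$,
\begin{equation}\label{adm}
\begin{array}{ll}
p^d\ka_a\ne\ka_b&\text{when } d>N_a-N_b\quad(a,b\le m),\\
p^d\ka'_a\ne\ka'_b&\text{when } d>N'_a-N'_b\quad(a,b\le n),\\
p^d\ka_a\ka'_b\ne1&\text{when } d>\max(N_a,N'_b)\quad(a\le m,\ b\le n).
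\end{array}
\end{equation}
After adjusting the twists of the empty colours, this holds in both of the cases
\begin{equation}\label{cases}
\begin{array}{l}
|q|\ne1\text{ and all }|k_a|=1;\\
q\text{ is not a root of unity and all }k_a\text{ are roots of unity.}
\end{array}
\end{equation}
Indeed, an equality in (\ref{adm}) then forces $2d=N_a-N_b$, $2d=N'_a-N'_b$ or $2d=N_a+N'_b$ respectively, and these values lie outside the indicated ranges. Likewise $\ka_a\ka'_b=1$ forces $N_a=N'_b=0$. In particular the twist (\ref{k}) is admissible unless $q$ is a root of unity.

Let $J$ be the $m\times m$ matrix with $Je_b=\ka_be_b+e_{b+1}$, where $e_{m+1}=0$. Let $J'$ be the similar $n\times n$ matrix built from the $\ka'_b$. Our unknowns are the following polynomials in $x$:

$i)$ a lower triangular $m\times m$ matrix $A$ and an $m$-vector $s$ with
\[
A(0)=J,\quad \deg A_{ab}\le N_a-N_b,\qquad s(0)=e_1,\quad \deg s_a\le N_a;
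\]

$ii)$ a matrix $A'$ and a vector $s'$ of size $n$, with the same conditions for $J'$ and $N'_b$;

$iii)$ an $m\times n$ matrix $W$ with $\deg W_{ab}\le N_a+N'_b$.

\noindent The shift operator
\[
\si s=As^+,\qquad \si s'=A's'^+,\qquad \si W=AW^+A'^T
\]
preserves the degree bounds. We impose the equation
\begin{equation}\label{W}
\si W-W=s\,s'^T
\end{equation}
and define
\[
\rho(v)=\det[s,\si s,\dots,\si^{r-2}s,\,v,\,W],\qquad \Delta_k=\rho(\si^ks),\quad k\ge0.
\]
The $\Delta_k$ have degree at most $N$. The Wronskian equation and the proposed eigenvalue are
\begin{equation}\label{Wr}
\frac{\Delta_{r-1}(x)}{\Delta_{r-1}(0)}=\phi(x),\qquad\qquad t(x)=\frac{\Delta_r(x)}{\Delta_{r-1}(0)}.
\end{equation}
For constant diagonal $A,A'$ these are determinants of the known type \cite{Ts,CLV}. The polynomial entries of $A$ replace the logarithmic terms familiar from the periodic $XXZ$ chain \cite{GJ}.

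There is a gauge freedom to fix. For $d\ge1$ let $\fn_d$ be the space of matrices $c$ with $c_{ab}=0$ unless $N_a-N_b\ge d$. It is stable under left and right multiplication by $J$. For $U=1+\sum_dc_dx^d$ with $c_d\in\fn_d$, the transformation
\[
(A,s,W)\to(UA(U^+)^{-1},Us,UW)
\]
preserves (\ref{W}) and all $\Delta_k$. Let $\cK$ be the matrix with columns $\prod_{i<b}(\si-\ka_i)s$, $b=1,\dots,m$. Then $\cK(0)=1$ and $\cK\to U\cK$. Choosing $c_1,c_2,\dots$ in turn, we can achieve
\begin{equation}\label{G}
[x^d]\,\cK_{ab}=0\quad\text{for }1\le d\le N_a-N_b,\qquad\text{and likewise for }A',s',
\end{equation}
where $[x^d]$ denotes the coefficient of $x^d$.

For example, in the $t-J$ model $s'$ is a scalar and $W$ is a vector. The only nonconstant entry of $A$ is $A_{21}$, the condition (\ref{G}) says that $x^{N_2-N_1+1}$ divides $s_2$, and $\Delta_0=s_1W_2-s_2W_1$.

Fix $q$ and let $\cW$ be the scheme of solutions of (\ref{W}) and (\ref{G}), with $\ka$ running over all admissible twists. Rescaling of $x$ grades its coordinate ring and contracts every solution to its value at $x=0$. This will reduce the study of $\cW$ to linear algebra.

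\paragraph{The constant solution.}
Put $\alpha(\zeta)=\prod_{a\le m}(\zeta-\ka_a)$ and $\beta(\zeta)=\prod_{b\le n}(\ka'_b\zeta-1)$. Identify $\CC^m$ with $\CC[\zeta]/(\alpha)$ so that $J=\zeta$ and $e_1=1$. In this ring $\beta$ is invertible. At $x=0$ the equation (\ref{W}) has a unique solution $W_0$, whose columns $w_b$ satisfy
\[
\beta w_b=(-\zeta)^{b-1}\prod_{i>b}(\ka'_i\zeta-1).
\]
These polynomials form a basis of the polynomials of degree less than $n$. The polynomials $\beta\zeta^j$ with $0\le j<r$ have degrees $n,\dots,m-1$. Hence $\Delta_{r-1}(0)\ne0$. Moreover, $\rho_0(v)=\rho(v)|_{x=0}$ is proportional to the coefficient of $\zeta^{m-1}$ in $\beta v \bmod\alpha$. It follows that
\begin{equation}\label{ker}
\bigcap_{j\ge0}\ker(\rho_0J^j)=0,\qquad \bigcap_{0\le j<r}\ker(\rho_0J^j)=\text{the column space of }W_0.
\end{equation}

\paragraph{Smoothness.}
Let us vary the unknowns around the constant solution by terms proportional to $x^d$, with $1\le d\le N$. Writing $\Sigma Z=p^dJZJ'^T$, the linearised equation (\ref{W}) is
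\begin{equation}\label{lin}
(\Sigma-1)\delta W+\delta A\,W_0J'^T+JW_0\,\delta A'^T-\delta s\,e_1^T-e_1\,\delta s'^T=0.
\end{equation}
We claim that the left side runs over all matrices supported on the entries with $N_a+N'_b\ge d$.

The image contains $ve_1^T$ for every $v$ supported on $N_a\ge d$. Since it contains the image of $\Sigma-1$, it also contains all $(J^kv)(J'^ke_1)^T$. The matrix $J$ is invertible on the space of such $v$, and the vectors $J'^ke_1$ span $\CC^n$. So we obtain all entries with $N_a\ge d$, and similarly all entries with $N'_b\ge d$. On the remaining entries $\Sigma-1$ is triangular, and it is invertible by the third line of (\ref{adm}). This proves the claim.

An infinitesimal gauge transformation with $c\in\fn_d$,
\begin{equation}\label{inf}
\delta A=cJ-p^dJc,\qquad \delta s=ce_1,\qquad\delta W=cW_0,
\end{equation}
solves (\ref{lin}) and gives $\delta\cK=c$. The same holds for the primed unknowns. Therefore the equations (\ref{W}) and (\ref{G}) have independent differentials at the constant solutions. By rescaling, $\cW$ is smooth over the space of twists everywhere and is connected. Hence it is irreducible. The equations (\ref{W}) match the coefficients of $W$ in number, and (\ref{G}) match the free coefficients of $A,A'$. So the dimension at fixed twist is the number $N$ of free coefficients of $s,s'$.

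\paragraph{The $\Delta_k$ generate the coordinate ring.}
By the graded Nakayama lemma it is enough to show that a tangent vector of degree $d$ at a constant solution is zero if all $\delta\Delta_k=0$. Let $\xi_k=\delta(\si^ks)$. Then
\[
\xi_{k+1}=p^dJ\xi_k+\delta A\,J^ke_1,\qquad \rho_0(\xi_k)+\delta\rho(J^ke_1)=0.
\]
Write $\alpha=\sum_i\alpha_i\zeta^i$ and $v_k=\sum_i\alpha_i\xi_{k+i}$. Since $\alpha(J)=0$, we have $v_{k+1}=p^dJv_k$ and $\rho_0(v_k)=0$. By (\ref{ker}) all $v_k$ vanish.

Thus $\xi_k$ obeys the same recurrence of order $m$ as $J^ke_1$. So $\xi_k=cJ^ke_1$ for some matrix $c$, and $\delta A=cJ-p^dJc$. On matrices modulo $\fn_d$ the map $c\mapsto cJ-p^dJc$ has the eigenvalues $\ka_b-p^d\ka_a$ with $d>N_a-N_b$, which are nonzero by (\ref{adm}). As $\delta A\in\fn_d$, we get $c\in\fn_d$, and (\ref{G}) gives $c=\delta\cK=0$. Hence $\delta s$, $\delta A$ and $\delta\rho$ vanish.

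By (\ref{W}), $\rho$ annihilates the columns of $\si^jW$ for $0\le j<r$. Therefore $\rho_0J^j\delta W=0$ for these $j$, and (\ref{ker}) gives $\delta W=W_0c'^T$ for some $c'$. Insert this into (\ref{lin}) and use $JW_0J'^T=W_0+e_1e_1^T$. Since $e_1$ and the columns of $W_0$ are independent, we find
\[
\delta A'=c'J'-p^dJ'c',\qquad \delta s'=c'e_1.
\]
These are the primed relations (\ref{inf}), and the same argument gives $c'=0$.

\paragraph{All $\Delta_k$ are determined by $\phi$ and $t$.}
Put $\gamma=\det A\det A'$, which is a constant, and $\tilde\rho(v)=\det[\si s,\dots,\si^{r-1}s,v,W+ss'^T]$. Then $\tilde\rho(\si^{k+1}s)=\gamma\Delta_k^+$.

Regard for a moment the entries of $s,\dots,\si^{r-1}s,W,s'$ as independent variables. If $\Delta_{r-1}=0$, its columns lie in a hyperplane, on which both $\rho$ and $\tilde\rho$ vanish. The determinant is an irreducible polynomial, so $\Delta_{r-1}$ divides $\rho(u)\tilde\rho(v)-\rho(v)\tilde\rho(u)$. Taking $u=\si^rs$ and $v=\si^{k+1}s$ we obtain
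\[
\phi^+\Delta_{k+1}\equiv t\,\Delta_k^+\pmod\phi .
\]
This is the analogue of the fusion relations used in \cite{MN,MNV}. For regular $\phi$ the polynomial $\phi^+$ is invertible modulo $\phi$. Also $\deg\Delta_{k+1}\le N$, and $\Delta_{k+1}(0)$ depends only on the twist. By induction, the coefficients of all $\Delta_k$ are polynomials in those of $t$ over the ring of regular functions of $(\ka,\phi)$. We have proved the following.

\begin{proposition}
Let $\cB$ be the variety of pairs $(\ka,\phi)$ with $\ka$ admissible and $\phi$ regular, and let $\cW_\cB$ be its preimage in $\cW$. The variety $\cW$ is irreducible and smooth over the space of twists, of relative dimension $N$. The ring $\CC[\cW_\cB]$ is generated over $\CC[\cB]$ by the coefficients of $t$.
\end{proposition}

\section{$ABA$ solution of the model and its completeness}

We first consider generic twists and return to the numbering of colours in (\ref{R}). A \emph{diagonal datum} is a solution of (\ref{W}), with the same degree bounds, in which
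\[
A=\diag(\ka_a),\qquad A'=\diag(\ka'_b),\qquad s_a(0)=s'_b(0)=1.
\]
The $N$ remaining coefficients of $s,s'$ are free, because
\begin{equation}\label{Wd}
[x^d]\,W_{ab}=\frac{[x^d](s_as'_b)}{p^d\ka_a\ka'_b-1}.
\end{equation}
The polynomials $\phi$ and $t$ are defined by (\ref{Wr}). They do not depend on the numbering of the colours inside the two groups.

We will use the standard step of the nested ABA \cite{KR,BR}. Let $c=m+n$, and let $B_a(v)$ be the entry of the monodromy matrix which creates the colour $a<c$ on the state $|\Omega\rangle=e_c^{\otimes N}$. Let $y(x)=\prod_{i=1}^{l}(1-x/v_i)$ be regular with simple roots, where $l=N-N_c$. Let $F$ be an eigenvector, with eigenvalue $\tilde t$, of the nested chain. This chain has the colours $a<c$, the same $k_a$ and $N_a$, and the inhomogeneities $v_i$. If
\begin{equation}\label{aba}
t(x)=\frac{\phi(x)\tilde t(x)+\ep_c\ka_c\,\phi(p_cx)\,y(x/p_c)}{y(x)}
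\end{equation}
has no poles, then the vector
\begin{equation}\label{Psi}
\Psi=\sum F^{a_l\dots a_1}B_{a_1}(v_1)\cdots B_{a_l}(v_l)|\Omega\rangle
\end{equation}
satisfies $T(x)\Psi=t(x)\Psi$. The usual grading signs are included in $F$. The absence of poles is the set of Bethe equations.

The map $F\mapsto\Psi$ is injective when the $z_j$ are distinct and the $v_i$ are close to $l$ of them. It is enough to check this when they coincide. We reorder the sites by means of $\check R$ so that the $i$-th operator to act has the argument $z_i$. At site $i$ its auxiliary line meets $R(1)\propto P$. It leaves this site with the colour $c$ and acts on the later sites by a nonzero scalar. Thus $\Psi$ is obtained from $F\otimes e_c^{\otimes N_c}$ by permutations and invertible $R$-matrices.

Let us now remove the colour $c$ from a diagonal datum and mark the resulting quantities by a hat. Write $\Phi=\Delta_{r-1}$ and $\Lambda=\Delta_r$. We apply the Pl\"ucker relation
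\[
\langle01\rangle\langle23\rangle-\langle02\rangle\langle13\rangle+\langle03\rangle\langle12\rangle=0
\]
to four vectors $u_0,\dots,u_3$. If $n\ge1$, we write $W=(w,\hat W)$ with $w$ the removed column, and take
\[
\langle ij\rangle=\det[\si s,\dots,\si^{r-1}s,u_i,u_j,\si\hat W],\qquad (u_i)=(s,\si^rs,\si^{r+1}s,\si w).
\]
If $n=0$, we take
\[
\langle ij\rangle=\det[\si s,\dots,\si^{m-2}s,u_i,u_j],\qquad (u_i)=(s,\si^{m-1}s,\si^ms,e_m).
\]
By (\ref{W}), $\si W$ can be replaced by $W$ in any determinant containing $s$. With a common sign in each row, the brackets are
\[
\begin{array}{c|cccccc}
&\langle01\rangle&\langle02\rangle&\langle03\rangle&\langle12\rangle&\langle13\rangle&\langle23\rangle\\ \hline
n\ge1&\pm\hat\Phi&\pm\hat\Lambda&\pm\Phi&\hat\gamma\hat\Phi^+&\gamma\Phi^+&\gamma\Lambda^+\\
n=0&\pm\Phi&\pm\Lambda&\pm\hat\Phi&\gamma\Phi^+&\hat\gamma\hat\Phi^+&\hat\gamma\hat\Lambda^+
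\end{array}
\]
Since $\gamma/\hat\gamma=\ka_c^{\ep_c}$, in both cases the Pl\"ucker relation is exactly (\ref{aba}), with
\[
y(x)=\hat\phi(p_cx),\qquad \tilde t(x)=\hat t(p_cx).
\]
These two polynomials belong to the hatted datum with $x$ rescaled by $p_c$.

The polynomial $\phi$ is regular as a function of $\ka_c$ at $\ka_c=0$. Let $S$ be the removed component of $s$ or $s'$. For $n=0$ the last row of $\Phi$ becomes $(S,0,\dots,0)$, and $\phi=yS$. For $n\ge1$ the formula (\ref{Wd}) gives $w/\ka_c\to S^-\si^{-1}s$, and $\phi=yS^-$.

We can now prove the following statement by induction on the number of colours: \emph{a generic pair $(\ka,\phi)$ comes from at least $D$ diagonal data, and for a generic diagonal datum $t$ is the eigenvalue of a nonzero nested Bethe vector.}

For one colour $\phi=s_1$ and $t=\ka_1\phi^+=T$. For the induction step take generic $z_j$ and $\ka_a$, $a<c$, and put $\ka_c=0$. There are $\binom N{N_c}$ choices of the divisor $y$ of $\phi$, and each has at least $\hat D$ hatted data. This gives $D$ data. At each of them the map from data to $\phi$ is locally invertible, since the hatted map is so and the two factors of $\phi$ are coprime. Hence they persist for small $\ka_c\ne0$ and under small changes of the other parameters. The roots of $y$ remain close to a subset of the $z_j$, so (\ref{Psi}) is a nonzero eigenvector with eigenvalue $t$. Both assertions therefore hold on nonempty open sets in the usual topology. They define constructible subsets of irreducible varieties, so they hold generically.

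A diagonal datum with generic twist gives a point of $\cW$ with the same $\phi$ and $t$. Indeed, number the colours as in Section 3. The constant lower triangular matrix $\cK(0)$ conjugates $A$ to $J$ and carries $e_1$ to $s(0)$. After this change of basis and its primed analogue, a gauge transformation gives (\ref{G}).

Two diagonal data giving the same point are related by a unitriangular polynomial matrix $U$ with $U(0)=1$ and $UA=AU^+$, and by a similar $U'$. For generic twist this forces $U=U'=1$. So the $D$ data give $D$ distinct points of $\cW_\cB$, and by Proposition 1 their polynomials $t$ are distinct. Since $D=\dim\cH$, we obtain the following.

\begin{proposition}
For generic $(\ka,\phi)\in\cB$ the transfer matrix has $D$ distinct eigenvalues on $\cH$. All of them come from diagonal data, and hence from points of $\cW_\cB$. Their eigenvectors are nested Bethe vectors.
\end{proposition}

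It remains to pass to an arbitrary point of $\cB$. The operators $\check R$ define an action of the symmetric group $S_N$ on $\cH$-valued regular functions of $(\ka,z_1,\dots,z_N)$, and this action commutes with $T(x)$. Let $\cM$ be the $\CC[\cB]$-module of invariants. It is a direct summand of a free module, so it is locally free. Its rank is $D$, as one sees on free orbits.

The stabiliser of any point $z$ acts trivially on the values at $z$. To see this, place equal $z_j$ next to each other and use $\check R(1)=1$. Now take a function with a prescribed value at $z$ which vanishes on the rest of the orbit, and average it over $S_N$. This shows that evaluation at $z$ identifies the fibre of $\cM$ with $\cH$.

By Proposition 2, a polynomial in the coefficients of $t$ which vanishes on $\cW_\cB$ also vanishes when $t$ is replaced by $T$. By Proposition 1, $\cM$ is then a module over $\CC[\cW_\cB]$. This module is faithful, because its support maps onto $\cB$, while $\cW_\cB$ is irreducible of the same dimension as $\cB$. Consequently $\CC[\cW_\cB]$ embeds in $\mathrm{End}_{\CC[\cB]}\cM$ and is finite over $\CC[\cB]$.

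Being locally free over $\cB$, the module $\cM$ has maximal depth at every point of $\cW_\cB$. Since $\cW_\cB$ is smooth, the Auslander--Buchsbaum formula \cite{Eis} shows that $\cM$ is locally free on it. The rank is one, because the generic spectrum is simple.

Fix now $(\ka,\phi)\in\cB$ and let $\cA$ be the ring of the fibre of $\cW_\cB$. It is finite dimensional, so $\cH$ is a free $\cA$-module of rank one. The fibre is cut out by $N$ equations in a smooth variety of dimension $N$. Thus each local factor of $\cA$ is a complete intersection and has a one-dimensional socle \cite{Eis}. This socle is the eigenspace. Every point of $\cW_\cB$ is a limit of generic points, and a limit of their normalised Bethe vectors is an eigenvector. Finally, if $T(x)$ is normal, then $\cA$ has no nilpotent elements. We arrive at our first main result.

\begin{theorem}
Let $\phi$ be regular and let the twist be admissible, as in the cases (\ref{cases}). Let $\cA$ be the ring defined by (\ref{W}), (\ref{G}) and the first equation (\ref{Wr}). Then $\cH\cong\cA$, and $T(x)$ acts as multiplication by $t(x)$. In particular:

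i) The equations have exactly $D=N!/\prod_aN_a!$ solutions, counted with multiplicity. The formula (\ref{Wr}) for $t$ is a bijection from the solutions to the eigenvalues. The multiplicity of a solution is the dimension of its generalised eigenspace.

ii) Each eigenvalue has exactly one eigenvector in $\cH$, up to a factor. It is a limit of normalised nested Bethe vectors.

iii) If $q$ is real and $|z_j|=|k_a|=1$, all solutions are simple and the $D$ eigenvectors form an orthogonal basis.
\end{theorem}

Together with (\ref{nu}) this gives the whole spectrum, with multiplicities, of the transfer matrix and the Hamiltonian of \cite{S}, whenever $q$ is not a root of unity and $h^2\ne q^{\pm2}$. For real $q$ and $|h|=1$, applying $Y$ to the basis in $iii)$ gives a basis of their eigenstates. The formula (\ref{tau}) does the same for the ladders with more legs.

\section{Solution of the $t-J$ model for arbitrary anisotropy}

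Let now $m=2$ and $n=1$, with any $p\ne0,1$ and any invertible diagonal twist. Then $\gamma=\ka_1\ka_2/\ka_3$. We write $S$ for the scalar $s'$. In this Section it is convenient to let $\si$ act on the vector $W$ in the same way as on $s$, so that (\ref{W}) reads
\begin{equation}\label{sW}
\si W=\ka_3(W+Ss).
\end{equation}

Take a diagonal datum, rescale $(S,W)$ so that $s\wedge W=\phi$, and put $Q=s\wedge\si s$. Then $t=\si s\wedge W$. From $\si s\wedge\si W=\ka_1\ka_2\phi^+$ we get
\begin{equation}\label{e1}
t=\gamma\phi^++QS,\qquad \deg Q\le N_1+N_2,\quad\deg S\le N_3,\quad S\ne0.
\end{equation}
Expanding in the basis $s,W$ we find
\begin{equation}\label{ss}
\si s=\frac{ts+QW}{\phi},\qquad \ka_1\ka_2\,\si^{-1}s=\frac{\ka_3\phi^-s-Q^-W}{\phi}.
\end{equation}
Since $\si^{-1}s\wedge\si s$ is a polynomial,
\begin{equation}\label{e2}
t\,Q^-+\ka_3\,\phi^-Q\equiv0\pmod\phi .
\end{equation}
The components of (\ref{sW}) and (\ref{ss}) show that, for each $a=1,2$, the linear system
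\begin{equation}\label{e3}
\begin{gathered}
\ka_a\phi f^+=tf+Qw,\qquad \ka_aw^+=\ka_3(w+Sf),\\
\deg f\le N_a,\qquad \deg w\le N_a+N_3,
\end{gathered}
\end{equation}
has a nonzero polynomial solution $(f,w)$.

Every eigenvalue, at any values of the parameters, is a limit of eigenvalues covered by Proposition 2. Along such a sequence we normalise $S$ to have norm one, rescaling $Q$ and $w$ accordingly, and then normalise the pairs $(f,w)$. The polynomials $Q$ stay bounded by (\ref{e1}). Passing to a subsequence, we see that \emph{every eigenvalue satisfies (\ref{as}), (\ref{e1}), (\ref{e2}) and (\ref{e3}).}

For fixed twist and $\phi$, the relations (\ref{e1}), (\ref{e2}) and the value of $t(0)$ already leave \emph{only finitely many $t$}. These $t$ form a constructible set, so it is enough to show that this set is bounded. Otherwise, normalising $Q$ and $S$ and taking a limit, we find nonzero $Q,S$ with
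\[
QQ^-S\equiv0\pmod\phi,\qquad (QS)(0)=0.
\]
The sets $\{z_j\}$ and $\{z_j/p\}$ are disjoint. So $QS$ has at least $N$ nonzero roots, counted with multiplicity, and also the root $0$. This contradicts $\deg QS\le N$.

Conversely, take a solution of (\ref{as}), (\ref{e1}), (\ref{e2}), (\ref{e3}) with $Q\ne0$. We will show that it is a limit of diagonal data. For this we use vector bundles on the projective $x$-line with a lift $\si$ of the map $x\to px$. The eigenvalues of $\si$ on the fibres at $0$ and $\infty$ will be called weights. Let $L_a$ be the line bundle whose sections are the polynomials of degree at most $N_a$, with $\si f=\ka_af^+$. Its weights are $\ka_a$ and $\ka_ap^{N_a}$.

\paragraph{The bundle of a solution.}
Take formal basis vectors $s,W$ over $\CC(x)$. Define $\si$ by (\ref{sW}), by the first formula (\ref{ss}) and by $\si(fv)=f^+\si v$. Then (\ref{e1}) gives the second formula (\ref{ss}), and also $\si\omega=\ka_1\ka_2\,\omega$ for $\omega=(s\wedge W)/\phi$.

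Let $E$ be the rank two bundle generated by $s$, $W$ and $\si^{-1}s$ at finite $x$, and by $s$ and $x^{-N_3}W$ at infinity. Since $\phi^-$ is invertible modulo $\phi$, the form $\omega$ generates $\det E$ at finite $x$. Hence $\det E\cong L_1\otimes L_2$. The congruence (\ref{e2}) and the degree bounds say that $\si s$ lies in $E$. So $\si$ preserves $E$, and it is invertible on $E$ because it is so on $\det E$.

The traces of $\si$ at $0$ and $\infty$ are $t(0)+\ka_3$ and $(t/\phi)(\infty)+\ka_3p^{-N_3}$. By (\ref{as}), $E$ has the same weights as $L_1\oplus L_2$. A solution of (\ref{e3}) defines a nonzero map $\pi_a:E\to L_a$ commuting with $\si$, by $s\mapsto f$ and $W\mapsto w$.

\paragraph{Deformation of the bundle.}
We claim that $E$ is globally generated, and that $(E,\si)$ is a limit of bundles $L_1\oplus L_2$ with varying twists $\ka_1,\ka_2$. If $\pi_1\wedge\pi_2\ne0$, then $E\cong L_1\oplus L_2$, because the degrees agree.

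Otherwise the $\pi_a$ have a common kernel $I'$ and factor through the line bundle $I=E/I'$. The image of $s$ in $I$ is nonzero, since $Q\ne0$. Thus
\[
0\le\deg I\le\min(N_1,N_2)\le\deg I'.
\]
The extension therefore splits. We have $E=I\oplus I'$ and $\si=(1+u)\si_0$, where $\si_0$ is the direct sum of the two actions and $u:I\to I'$. A change of the splitting adds $v-\si_0v\si_0^{-1}$ to $u$, with any $v:I\to I'$. Conjugation by $\si_0$ is diagonal on monomials, so we may assume that $u$ is equivariant, that is, commutes with $\si_0$.

Let $\ell$ be the order of $p$. The equivariant maps $I\to L_a$ form a nonzero space. It consists of the polynomials $x^{j_a}P_a(x^\ell)$ with $\deg P_a\le r_a$, for some $j_a,r_a$. (If $\ell=\infty$, it is spanned by one monomial.) Its generic element vanishes to order less than $\ell$ at $0$ and at $\infty$.

The weight of $I$ at $0$ equals that of $L_1$ or $L_2$, so one of the two orders at $0$ is zero. The same is true at $\infty$. As $I'\cong L_1\otimes L_2\otimes I^{-1}$, the equivariant maps $I\to I'$ are therefore exactly the polynomials $x^{j_1+j_2}P(x^\ell)$ with $\deg P\le r_1+r_2$. Factorising $P$, we see that a generic $u$ equals $u_1u_2$, where the $u_a:I\to L_a$ are equivariant and have no common zero. It is enough to prove the claim for such $u$.

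We then have an equivariant exact sequence
\[
0\to I\to L_1\oplus L_2\to I'\to0,
\]
with the maps $(u_1,u_2)$ and $(v_1,v_2)\mapsto u_2v_1-u_1v_2$. Consider the local sections of $(L_1\oplus L_2)[\theta]$ whose value at $\theta=0$ lies in $I$. They form a family of bundles, equal to $L_1\oplus L_2$ for $\theta\ne0$ and to $I\oplus\theta I'$ at $\theta=0$. Let $\Pi$ be the projection on $L_1$. The operator $(1+\theta\Pi)\si$ preserves the family. For small $\theta\ne0$ it has the twists $(1+\theta)\ka_1$ and $\ka_2$, and at $\theta=0$ it equals $(1+u_1u_2)\si_0$. The claim is proved.

\paragraph{Deformation of the solution.}
Keep $p$ and $\ka_3$ fixed and put $\mu=N_1+N_2+2$. Consider the tuples consisting of $\ka_1,\ka_2$, a globally generated rank two bundle $E$ of degree $N_1+N_2$, a lift $\si$, and a basis of the $\mu$-dimensional space $H^0(E)$. They form a locally closed subset of $(\CC^*)^2\times\mathrm{Quot}\times GL_\mu$. Here Quot parametrises the quotients of the trivial bundle of rank $\mu$, and the last factor records the matrix of $\si$.

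Let $\Theta$ be the closure, within this subset, of the tuples with $(E,\si)\cong L_1\oplus L_2$. It is irreducible. Its dimension is $2+\mu^2-2=\mu^2$, since for generic twists the automorphisms of $(L_1\oplus L_2,\si)$ form a two-dimensional torus. By the claim, $\Theta$ contains our bundle.

At every point of $\Theta$ the weights at $0$ are $\ka_1,\ka_2$, and there are nonzero equivariant maps $E\to L_a$, because these conditions are closed. If $\ka_1/\ka_2\notin p^{\ZZ}$, the two maps cannot factor through one line bundle, so $E\cong L_1\oplus L_2$.

The spaces $H^0(E)$ and $H^0(E(N_3))$ form vector bundles over $\Theta$, as the groups $H^1$ vanish. Let $\cZ$ be the variety of points of $\Theta$ together with $s\in H^0(E)$, $W\in H^0(E(N_3))$ and a polynomial $S$ of degree at most $N_3$ which satisfy (\ref{sW}). We also impose the open conditions that $S\ne0$, that $s\wedge\si s\ne0$, and that $s\wedge W$ is a nonzero multiple of a regular polynomial $\phi$. The number of equations (\ref{sW}) equals the number of coefficients of $W$. So every component of $\cZ$ has dimension at least
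\[
\mu^2+\mu+N_3+1=\mu^2+N+3.
\]

On the other hand, fix $\ka_1,\ka_2$. The derivation of (\ref{e1}) and (\ref{e2}) applies to every point of $\cZ$, and $t(0)$ is fixed by the weights. The polynomial $\phi$ has $N$ parameters, and for each $\phi$ there are finitely many $t$. As $Q\ne0$, the factorisation (\ref{e1}) leaves one parameter, the scale of $S$. The triple $(\phi,Q,S)$ determines $(E,\si,s,W)$, because the bundle constructed above is contained in $E$ and has the same degree. The basis adds $\mu^2$ parameters. Thus the fibres of $\cZ$ over the $(\ka_1,\ka_2)$-plane have dimension at most $\mu^2+N+1$.

It follows that every component of $\cZ$ has dense image in this plane. Our solution is therefore a limit of points at which none of $\ka_1/\ka_2$, $\ka_1/\ka_3$, $\ka_2/\ka_3$ lies in $p^\ZZ$. At such a point $E\cong L_1\oplus L_2$, and $\phi(0)\ne0$ forces $s_1(0)s_2(0)S(0)\ne0$. After rescaling, it is a diagonal datum.

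By (\ref{Wd}) this datum depends continuously on $q$ when $s$, $S$ and the $\ka_a$ are fixed. For all but countably many nearby $q$ the twist is admissible, and $t$ is an eigenvalue by Theorem 1. A limit of eigenvalues is an eigenvalue. Finally we obtain the second main result.

\begin{theorem}
Consider the anisotropic $t-J$ model with any $q^2\ne0,1$, any invertible diagonal twist and any regular $\phi$, in the sector $(N_1,N_2,N_3)$. Every eigenvalue satisfies (\ref{as}) and has the form (\ref{e1}),
\[
t(x)=\frac{\ka_1\ka_2}{\ka_3}\,\phi(q^2x)+Q(x)S(x),
\]
where the congruence (\ref{e2}) holds and both linear systems (\ref{e3}) have nonzero solutions. Conversely, every such polynomial with $Q\ne0$ is an eigenvalue in this sector.
\end{theorem}

The only polynomial not decided by Theorem 2 is $t=\gamma\phi^+$. By (\ref{as}) it can occur only if $\ka_3=\ka_1$ or $\ka_3=\ka_2$. For the staggered model (\ref{k}) this means $q^{N_a+N_3}=(-1)^{N/2}$ for $a=1$ or $a=2$. In every other sector Theorem 2 and the formulas (\ref{nu}) give exactly the spectrum of the ladder, roots of unity included.

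\end{document}
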